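# A short proof of the tight treewidth bounds for list homomorphism with deletions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esmer, Focke, Marx and Rzążewski gave tight bounds, in terms of treewidth, for the vertex- and edge-deletion versions of list homomorphism. We give a short, self-contained proof of both theorems, including the lower bounds for hub size. The only outside tools are minimum cut and dynamic programming over a tree decomposition. The proof also shows that the published edge-deletion classification misses one obstruction, and we determine exactly how this changes the result.

## 1. Introduction

### Definitions

Fix a graph $H$, possibly with loops, with vertex set $V$, adjacency matrix $M$ and neighbourhoods $N(v)$. An instance is a simple $n$-vertex graph $G$ with a list $L(u)\subseteq V$ at each vertex. The problem LHomVD($H$) asks for the fewest vertices to delete so that the rest has a homomorphism to $H$ respecting the lists. The problem LHomED($H$) asks the same for edges. Empty lists are trivial to handle, so we assume there are none.

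Vertices $a,b$ of $H$ are *incomparable* if there are $c\in N(a)\setminus N(b)$ and $d\in N(b)\setminus N(a)$. We call $(c,d)$ a *witness* of $(a,b)$. It is itself an incomparable pair. A set is incomparable if its elements are pairwise incomparable, and $i(H)$ is the largest size of such a set.

A *decomposition* of $H$ is a partition $(A,B,C)$ of $V$ such that:

- $A$ and $B\cup C$ are nonempty;
- $B$ is a clique of looped vertices, completely joined to $A$;
- $C$ is an independent set of unlooped vertices, with no edges to $A$.

There are four kinds of *obstruction*. The last three consist of *rows* $r_i\in V$ and *columns* $c_j\in V$, and a vertex may be both a row and a column.

1. An *irreflexive edge*: two adjacent unlooped vertices.
2. A *private triple*: $i,j\in\mathbb Z_3$, and $M(r_i,c_j)=1$ iff $i=j$.
3. A *co-private triple*: $i,j\in\mathbb Z_3$, and $M(r_i,c_j)=1$ iff $i\ne j$.
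4. An *octagon*: $i,j\in\mathbb Z_4$, and $M(r_i,c_j)=1$ iff $j\in\{i,i+1\}$.

Let $i^\circ(H)$ be the maximum of $i(H')$ over the undecomposable induced subgraphs $H'$ that contain an obstruction, or $1$ if there are none. The parameter $i^\bullet(H)$ of [1] is defined in the same way, using only the first three kinds.

CNF-SETH says that for no $\gamma<2$ can satisfiability of CNF formulas with $\nu$ variables be decided in time $\gamma^\nu$ times a polynomial. The stronger SETH says that for each $\gamma<2$ this already fails for some fixed clause width. A set $Q$ is a *$(\sigma,\delta)$-hub* of $G$ if each component of $G-Q$ has at most $\sigma$ vertices and at most $\delta$ neighbours in $Q$.

We say that a problem *has base $\beta$* if the following hold.

- **(a)** Given a tree decomposition of width $t$, it can be solved in time $\beta^t n^{O(1)}$.
- **(b)** For no $\varepsilon>0$ can this be improved to $(\beta-\varepsilon)^t n^{O(1)}$, unless CNF-SETH, and hence SETH, fails.
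- **(c)** For every $\varepsilon>0$ there are $\sigma,\delta$ such that it cannot be solved in time $(\beta-\varepsilon)^p n^{O(1)}$ given a $(\sigma,\delta)$-hub of size $p$, unless SETH fails.

### Results

**Theorem 1.** Suppose $H$ has an unlooped vertex, three pairwise non-adjacent looped vertices, or an induced cycle on four or five looped vertices. Then LHomVD($H$) has base $i(H)+1$.

**Theorem 2.** If $H$ has no obstruction, LHomED($H$) is solvable in polynomial time. Otherwise it is NP-hard and has base $i^\circ(H)$. Moreover,
$$i^\circ(H)=\begin{cases}\max\{i^\bullet(H),4\}&\text{if $H$ has an octagon,}\\ i^\bullet(H)&\text{otherwise.}\end{cases}$$

### Previous work

These are the main theorems of Esmer, Focke, Marx and Rzążewski [1, Theorems 1.3 and 1.5–1.7], with two differences.

First, [1] has no octagon and states the base as $i^\bullet(H)$. Since $i^\circ\ge i^\bullet$, all its main lower bounds follow as printed. Its upper bounds also follow as printed, except when $H$ has an octagon and $i^\bullet(H)\le3$. **In that case the printed upper bound is false unless CNF-SETH fails, and the correct base is 4.** Section 6 gives an example and locates the faulty step.

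Second, [1] states (b) under SETH. Recent preprints report that SETH is false (see [3, 4]), which would make lower bounds under it vacuous. We make no use of this. We give an explicit reduction, and it proves (b) under CNF-SETH, which remains open.

The most general known result is due to Greilhuber, Marx, Osipov, Piecyk, Rzążewski and Živný [3]. They determine the optimal base for all finite-valued CSPs with lists, under the still weaker treewidth SETH. This covers edge deletion but not vertex deletion. Their base is defined as the size of the largest set on which disequality can be expressed. Their proof uses LP-based preprocessing, overlapping decompositions and submodular minimisation.

### What is new

Apart from the correction, which I have not seen recorded elsewhere, the contribution is the proof.

| Step | In [1] | Here |
|---|---|---|
| Source of hardness | Two colouring lower bounds from [2] | One direct reduction from SAT |
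| Vertex-deletion gadget | Splitters, translators and matchers, in ten cases | One odd walk |
| Use of undecomposability | Two recognition algorithms and their certificates | One vertex cover (Lemma 5) |
| Edge-deletion gadget | Moves, indicators, relations from [2], cost balancing | One identity, (3) |
| Polynomial case | Bi-arc graphs [11] and the geometry of their arcs | A 2-colouring of the edges of $H$ |

Several ideas are borrowed. From [1] come incomparable lists, splitting along a decomposition, the two ends of the chain in Lemma 4, and the two elementary gadgets in Lemma 7. The grouping of variables follows [6], and deletion is used as an extra colour as in [2]. The graph on pairs adapts that of Kolmogorov and Živný [5], and related notions appear in [1, 3]. Crossing edges go back to Chvátal and Hammer [7]. The role of Monge matrices and their reduction to minimum cut are standard [9, 10].

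## 2. Gadgets imply the lower bounds

A *state* of a vertex is a colour from its list or, for vertex deletion, "deleted". A *gadget* is a graph with lists and some pairwise non-adjacent vertices called *portals*. Given the states of the portals, its *cost* is the least number of edges (respectively, non-portal vertices) that must be deleted. A gadget *forbids* a tuple $\mathbf a$ if its cost has the same value, the *base cost*, at all other tuples of states, and is larger at $\mathbf a$.

**Proposition 3.** Let $S\subseteq V$. Put $\beta=|S|$ for edge deletion and $\beta=|S|+1$ for vertex deletion, and assume $\beta\ge2$. Suppose that for all $r\ge1$, every $\mathbf a\in S^r$ is forbidden by a gadget whose portals have list $S$. Then the problem is NP-hard, and (b) and (c) hold.

*Proof.* Fix $0<\varepsilon<1$. A *block* consists of $\ell$ vertices with list $S$. For some $h$, the set $W$ of states of a block with exactly $h$ deletions has size at least $\beta^\ell/(\ell+1)$. For edge deletion, $h=0$. Put $m=\lfloor\log_2|W|\rfloor$, and fix $\ell$ so large that $2^m>(\beta-\varepsilon)^\ell$. Then $m\ge1$, $h<\ell$, and $\gamma:=(\beta-\varepsilon)^{\ell/m}<2$.

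Take a CNF formula with $\nu$ variables. Using fresh variables, replace each clause $l_1\vee\dots\vee l_k$ by the chain of short clauses
$$y_0,\qquad \neg y_{j-1}\vee l_j\vee y_j\quad(1\le j\le k),\qquad \neg y_k .$$
Split the original variables into $\lceil\nu/m\rceil$ groups of size at most $m$, and let each fresh variable be its own group. Give each group a block and a surjection from $W$ onto its truth assignments. Attach gadgets of two kinds.

1. For each block, each set of $\ell-h+1$ of its vertices, and each colouring of that set, attach $h+1$ gadgets forbidding the colouring. There are none if $h=0$.
2. For each short clause, consider each choice of states in $W$ for its at most three blocks that falsifies it. Attach a gadget to the vertices undeleted in this choice, forbidding their colours.

The budget is $h$ per block plus the sum of the base costs. A block with fewer than $h$ deletions pays at least $h+1$ extra in gadgets of the first kind. So the budget is met exactly when every block has a state in $W$ and no gadget sees its forbidden tuple. A state in $W$ that agrees with another on the latter's undeleted vertices equals it. Hence the budget can be met iff the formula is satisfiable.

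Let $Q$ be the union of the blocks of the original variables. Its size $p=\ell\lceil\nu/m\rceil$ satisfies $(\beta-\varepsilon)^p=O(\gamma^\nu)$. Each component of $G-Q$ lies in a single gadget or in the part built for one chain. That part has a path decomposition with one constant-size bag per short clause: take its gadgets, the blocks of its fresh variables, and the gadgets of the first kind on those blocks.

Thus $G$ has a path decomposition of width $p+O(1)$, which gives (b). If the clauses have width at most $k$, then $Q$ is a $(\sigma,\delta)$-hub with $\sigma,\delta$ depending only on $H,\varepsilon,k$. Since $\gamma$ does not depend on $k$, this gives (c). ∎

## 3. Vertex deletion

In both problems, if a list contains distinct $a,b$ with $N(a)\subseteq N(b)$, then $a$ can be discarded. So we may assume that all lists are incomparable. Standard dynamic programming [12, Chapter 7] then solves LHomVD($H$) in time $(i(H)+1)^tn^{O(1)}$ and LHomED($H$) in time $i(H)^tn^{O(1)}$.

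The hypothesis of Theorem 1 implies that $H$ has an unlooped vertex or three pairwise incomparable vertices. Call $v$ *universal* if $N(v)=V$. Choose an incomparable set $S$ of size $i(H)$ with no universal vertex. If $i(H)\ge2$, any such set of maximum size will do, and otherwise we take an unlooped vertex. By Proposition 3, the next lemma completes the proof of Theorem 1.

**Lemma 4.** Every $\mathbf a\in S^r$ is forbidden by a vertex-deletion gadget whose portals have list $S$.

*Proof.* Form an auxiliary graph on the non-universal vertices by joining two of them if they are non-adjacent or incomparable in $H$. In particular, an unlooped vertex is joined to itself. This graph is connected, because two comparable non-universal vertices have a common non-neighbour. It also has a loop or a triangle. So any two of its vertices, equal or not, are joined by a walk of odd length.

We first forbid a pair $(a,b)\in S^2$. Take such a walk $a=v_0,\dots,v_k=b$ with $k$ odd. Build a path with portals $x,x'$ and the following lists:
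$$\begin{array}{c|ccccccc}\text{vertex}&x&u&w_0&\cdots&w_k&u'&x'\\ \hline \text{list}&S&V\setminus N(a)&\{v_0\}&\cdots&\{v_k\}&V\setminus N(b)&S\end{array}$$
Whenever $v_j,v_{j+1}$ are incomparable, subdivide $w_jw_{j+1}$ by a vertex whose list is a witness of $(v_j,v_{j+1})$.

A *link* consists of two consecutive terms of $u,w_0,\dots,w_k,u'$ and their subdividing vertex, if any. Every link must lose a vertex. Taking alternate links gives $\alpha=(k+3)/2$ disjoint ones, so the cost is always at least $\alpha$.

If $(x,x')=(a,b)$, then $u$ and $u'$ must be deleted. There remain $\alpha-1$ disjoint links between them, so the cost exceeds $\alpha$.

Otherwise, by symmetry, assume the state of $x$ is not $a$. Since $S$ is incomparable, $u$ can be coloured compatibly with $x$. Delete $w_0,w_2,\dots,w_{k-1}$ and $u'$. Each subdividing vertex has only one neighbour left and can be coloured. The cost is $\alpha$.

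For general $r$, fix $s\in S$ and add to the portals $x_1,\dots,x_r$ new vertices $z_1,\dots,z_r$ with list $\{s\}$. Forbid $(s,s)$ on every two of the $z_i$, and forbid $(a_i,s)$ on $(x_i,z_i)$. Beyond the base costs, keeping $j$ of the $z_i$ costs at least
$$r-j+\binom j2\ge r-1.$$
If some $x_i\ne a_i$, keeping only $z_i$ attains $r-1$. If $\mathbf x=\mathbf a$, then keeping none costs $r$, and keeping any incurs a further penalty. So the cost is then at least $r$. ∎

## 4. Edge deletion: the lower bound

The *incomparability graph* on $V$ joins incomparable vertices. Undecomposability enters only through the following lemma.

**Lemma 5.** If $H$ is undecomposable, some component $X$ of its incomparability graph meets every edge and loop of $H$.

*Proof.* Let $X$ be the component of a vertex $x_0$ with $|N(x_0)|$ maximum. A vertex $v\notin X$ is comparable with every vertex of $X$, so $N(v)\subseteq N(x_0)$. If $N(v)\subseteq N(x)$ for some $x\in X$, and $x'$ is incomparable with $x$, then $N(x')\not\subseteq N(v)$, so $N(v)\subseteq N(x')$. Hence
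$$N(v)\subseteq N(x)\qquad\text{for all }v\notin X,\ x\in X.$$
Let $A$ consist of the vertices outside $X$ that are adjacent to all of $X$, and let $C=V\setminus(X\cup A)$. By the inclusion, any edge or loop avoiding $X$ lies in $A$. If there is some $a\in A$, then $X\subseteq N(a)\subseteq N(x)$ for all $x\in X$, and $(A,X,C)$ is a decomposition. So $A$ is empty. ∎

For incomparable pairs $(a,b)$ and $(c,d)$, put
$$\Delta(a,b;c,d)=M(a,c)-M(a,d)-M(b,c)+M(b,d).$$
This is symmetric in the two pairs and changes sign when either is reversed. It equals $2$ when $(c,d)$ is a witness of $(a,b)$. Let $\Pi$ be the graph on the ordered incomparable pairs in which two are adjacent when $\Delta>0$.

**Lemma 6.** If $H$ is undecomposable and has an obstruction, then $\Pi$ is connected.

*Proof.* Say that two unordered incomparable pairs *interact* if $\Delta\ne0$. It suffices to show that interactions connect all unordered pairs, and that some ordered pair is connected in $\Pi$ to its reverse.

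First, any two incomparable pairs $\{a,b\}$ and $\{a,c\}$ interact with a common pair. Take a witness $(u,u')$ of $(a,b)$ and a witness $(v,v')$ of $(a,c)$. If $u\notin N(c)$, then $\Delta(a,c;u,u')\ge1$, so $\{u,u'\}$ works. Likewise $\{v,v'\}$ works if $v\notin N(b)$. Otherwise $(u,v)$ is a witness of $(c,b)$, with $\Delta(a,b;u,v)=1$ and $\Delta(a,c;u,v)=-1$.

So all pairs inside the component $X$ of Lemma 5 are connected. Any other pair is disjoint from $X$, so its witness lies in $X$. Thus all unordered pairs are connected.

Each obstruction gives a walk in $\Pi$ from a pair to its reverse.

- For an irreflexive edge $ab$, use $(a,b),(b,a)$.
- For a private triple, use $(r_0,r_1),(c_0,c_2),(r_1,r_2),(c_1,c_0),(r_1,r_0)$.
- For a co-private triple, use the same walk with the column pairs reversed.
- For an octagon, use $(r_0,r_2),(c_1,c_3),(r_1,r_3),(c_2,c_0),(r_2,r_0)$. ∎

**Lemma 7.** Suppose $\Pi$ is connected and $S$ is incomparable with $|S|\ge2$. Then every $\mathbf a\in S^r$ is forbidden by an edge-deletion gadget whose portals have list $S$.

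*Proof.* Call a function $F$ *expressible* if some gadget has cost $\lambda F+\mu$ for rationals $\lambda>0$ and $\mu$. Nonnegative rational combinations of expressible functions are expressible: glue copies of the gadgets at their portals. So is the minimum over a variable: make that portal an ordinary vertex.

A *bit of type $(c,d)$* is a vertex whose list is the incomparable pair $\{c,d\}$, with $c$ read as $1$ and $d$ as $0$. Put $g_{cd}(x)=M(x,c)-M(x,d)$. We write $[P]$ for $1$ if $P$ holds and $0$ otherwise.

Let $x$ have an incomparable list of size at least two, containing $a$. A pendant vertex with list $V\setminus N(a)$ costs $[x=a]$. Hence every function of $x$ alone is expressible.

An edge from $x$ to a bit $y$ of type $(c,d)$ costs $1-M(x,d)-y\,g_{cd}(x)$. Therefore
$$-y\,g_{cd}(x)\quad\text{is expressible.}\tag{1}$$
To keep the portals non-adjacent, replace this edge by a path $x,y',w,y$, where $y'$ has list $\{c,d\}$ and the list of $w$ is a witness of $(c,d)$. The last two edges cost $[y\ne y']$, so the path has the same cost as the edge.

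If $x$ is itself a bit of type $(a,b)$, then $g_{cd}(x)=g_{cd}(b)+\Delta(a,b;c,d)\,x$. So when the two types are adjacent in $\Pi$, we can express $-xy$, and hence $|x-y|=x+y-2xy$. Since $\min_y(|x-y|+|y-z|)=|x-z|$ and $\Pi$ is connected, we can express $|x-y|$, and hence $-xy$, for bits of any two types. Reversing the type of $y$ gives $-x(1-y)$, and hence $xy$. Therefore
$$\text{every rational quadratic polynomial in bits, of any types, is expressible.}\tag{2}$$

For each $i\le r$ and $b\in S\setminus\{a_i\}$, take a bit $z_{ib}$ whose type $(c,d)$ is a witness of $(b,a_i)$, and put $f_{ib}=1-g_{cd}$. Then $f_{ib}\ge0$, $f_{ib}(b)=0$ and $f_{ib}(a_i)=2$. For $\mathbf x\in S^r$ we have
$$[\mathbf x=\mathbf a]=\min_{\mathbf z}\Big\{\Big(1-\sum_{i,b}z_{ib}\Big)^2+\sum_{i,b}z_{ib}\,f_{ib}(x_i)\Big\}.\tag{3}$$
Indeed, if $x_i=b\ne a_i$, setting only $z_{ib}$ to $1$ gives $0$. If $\mathbf x=\mathbf a$, then $\mathbf z=0$ gives $1$ and every other choice gives at least $2$. The right side is expressible by (1) and (2). ∎

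For a decomposition $(A,B,C)$ and vertices $a\in A$, $b\in B$, $c\in C$, we have $N(c)\subseteq N(a)\subseteq N(b)$. Hence
$$\text{every incomparable set lies in $A$ or in $B\cup C$.}\tag{4}$$
This applies to the ends of an irreflexive edge, and to the rows and to the columns of any other obstruction. The rows and columns lie on the same side, because all vertices of $A$ have the same neighbours in $B\cup C$. By induction, every obstruction lies in an undecomposable induced subgraph.

So if $H$ has an obstruction, it has an undecomposable induced subgraph $H'$ with an obstruction and with $i(H')=i^\circ(H)\ge2$. Instances for $H'$ are instances for $H$. Lemmas 6 and 7 and Proposition 3, applied to $H'$, prove the hardness statements of Theorem 2.

## 5. Edge deletion: the algorithm

In Lemmas 8–11, $H$ has no obstruction. An *arc* is an ordered pair $(a,c)$ with $M(a,c)=1$. Arcs $(a,c)$ and $(b,d)$ *cross* if $M(a,d)=M(b,c)=0$. The *crossing graph* has the arcs as vertices and joins those that cross.

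**Lemma 8.** The crossing graph is bipartite.

This can be deduced from [8]. Here is a direct proof.

*Proof.* Suppose not, and take a shortest odd closed walk $(a_i,c_i)$, $i\in\mathbb Z_k$. No arc crosses itself, and a triangle is a private triple, so $k\ge5$. Write $N_i=N(a_i)$. Then $c_i\in N_i\setminus(N_{i-1}\cup N_{i+1})$.

The nonempty sets $N_{i-1}\setminus N_i$ and $N_{i+1}\setminus N_i$ are nested, since otherwise $a_{i-1},a_i,a_{i+1}$ are the rows of a private triple. So $N_{i-1}\cup N_i$ and $N_i\cup N_{i+1}$ are nested. Number the walk so that $|N_2\cup N_3|$ is minimum. Then $N_3\subseteq N_1\cup N_2$ and $N_2\subseteq N_3\cup N_4$, which gives
$$c_3\in N_1,\qquad c_2\in N_4 .$$

Suppose there are $x\in N_1\setminus(N_0\cup N_4)$ and $y\in N_4\setminus(N_1\cup N_5)$. Replacing arcs $1,2,3,4$ by $(a_1,x),(a_4,y)$ then gives a shorter odd closed walk. So, by the symmetry $i\mapsto5-i$, we may assume $N_1\subseteq N_0\cup N_4$. Then $c_1\in N_4$ and $c_3\in N_0$.

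Choose $z$ in both of the nested sets $N_0\setminus N_1$ and $N_2\setminus N_1$. We know the following entries of $M$:
$$\begin{array}{c|cccc}&c_3&c_1&c_2&z\\ \hline a_1&1&1&0&0\\ a_4&0&1&1&*\\ a_2&0&0&1&1\\ a_0&1&0&*&1\end{array}$$
If both stars are $0$, this is an octagon. If a star is $1$, its column and the first two columns form a co-private triple with rows $a_1,a_4,a_0$. ∎

**Lemma 9.** The edges and loops of $H$ can be coloured red and blue so that crossing arcs get different colours.

*Proof.* Reversal $(a,c)\mapsto(c,a)$ is an automorphism of the crossing graph, and we need a proper 2-colouring invariant under it. If reversal exchanges two components, colour one and copy the colouring to the other. If it maps a component $K$ to itself, it suffices to find a loop $(v,v)$ in $K$. Reversal then fixes a vertex of $K$ and so preserves its bipartition.

Suppose $K$ has no loop. Let $(a,c)\in K$ with $a$ looped, and let $(b,d)$ cross it. We claim that $d$ is unlooped. Otherwise $(a,a)$ and $(d,d)$ are arcs outside $K$. As $(a,a)$ does not cross $(b,d)$, we get $M(b,a)=1$. As $(d,d)$ does not cross $(a,c)$, we get $M(d,c)=1$. Then rows $a,d,b$ and columns $d,a,c$ form a co-private triple. So $d$ is unlooped, and $b$ is looped because there is no irreflexive edge.

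Since $K$ is closed under reversal, it contains an arc $(a,c)$ with $a$ looped. Applying the claim along a path from $(a,c)$ to $(c,a)$ shows that $a$ is unlooped, a contradiction. ∎

Let $a,b$ be incomparable. Every arc from $a$ to $N(a)\setminus N(b)$ crosses every arc from $b$ to $N(b)\setminus N(a)$. So the former all have one colour and the latter all have the other. Write $a\to b$ if the former are red. Exactly one of $a\to b$ and $b\to a$ holds.

**Lemma 10.** If $a\to b$ and $c\to d$, then $\Delta(a,b;c,d)\ge0$. Moreover, $\to$ linearly orders every incomparable set.

*Proof.* Suppose $M(a,c)+M(b,d)<M(a,d)+M(b,c)$. Exchanging the two pairs if necessary, assume $M(a,d)=1$. If the left side is $0$, the edge $ad$ is red because $a\to b$ and blue because $c\to d$, which is impossible.

So the left side is $1$ and the right side is $2$. Exchanging the colours reverses all arrows, so we may assume $M(a,c)=0$ and $M(b,d)=1$. Take $u\in N(a)\setminus N(b)$ and $v\in N(c)\setminus N(d)$. The arcs $(a,u)$ and $(v,c)$ are both red, so they do not cross, and $M(v,u)=1$. Now rows $a,b,v$ and columns $c,u,d$ form a co-private triple. This proves the first claim.

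For the second, it suffices to exclude a directed triangle $a\to b\to e\to a$. Let $(c,d)$ be a witness of $(a,b)$. The edge $ac$ is red, so $c\to d$. But
$$\Delta(a,b;c,d)+\Delta(b,e;c,d)+\Delta(e,a;c,d)=0,$$
although the first term is $2$ and the others are nonnegative. ∎

**Lemma 11.** LHomED($H$) is solvable in polynomial time.

*Proof.* We minimise $\sum_{uv\in E(G)}\big(1-M(f(u),f(v))\big)$ over all maps $f$ respecting the lists, which we may assume incomparable. Order $L(u)$ as $u_0\to u_1\to\cdots$. Encode $f(u)=u_k$ by the binary variables $x_{u,i}=[k\ge i]$ for $1\le i<|L(u)|$. The valid encodings are those with $x_{u,i+1}\le x_{u,i}$.

Telescoping in both arguments gives
$$1-M(f(u),f(v))=(\text{an affine function of }x)+\sum_{i,j\ge1}\Delta(u_{i-1},u_i;v_{j-1},v_j)\,x_{u,i}(1-x_{v,j}).$$
The coefficients $\Delta$ are nonnegative by Lemma 10.

This is a minimum cut problem with one node per variable, where value $1$ means the source side. A term $w\,x(1-y)$ is an arc from $x$ to $y$ of capacity $w$. Up to constants, the linear terms are arcs from the source or to the sink. Each constraint is an arc of infinite capacity from $x_{u,i+1}$ to $x_{u,i}$. ∎

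Now let $H$ be arbitrary. We show by induction that LHomED($H'$) is solvable in time $i^\circ(H)^tn^{O(1)}$ for every induced subgraph $H'$.

- If $H'$ has no obstruction, use Lemma 11.
- If $H'$ has an obstruction and is undecomposable, then $i(H')\le i^\circ(H)$, and dynamic programming suffices.
- Otherwise take a decomposition $(A,B,C)$ of $H'$ and make the lists incomparable in $H'$. By (4), each list lies in $A$ or in $B\cup C$. In the latter case it lies in $B$ or in $C$, as vertices of $B$ are comparable with those of $C$. An edge of $G$ between an $A$-list and a $B$-list always costs $0$. One between an $A$-list and a $C$-list always costs $1$. So the instance splits into independent instances for $H'[A]$ and $H'[B\cup C]$, on induced subgraphs of $G$.

This proves the algorithmic statements of Theorem 2.

## 6. The effect of the octagon

It remains to compare $i^\circ$ with $i^\bullet$. By the argument after (4), an octagon lies in an undecomposable induced subgraph, so it forces $i^\circ(H)\ge4$. The formula in Theorem 2 therefore follows from the next lemma.

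**Lemma 12.** If $H$ is undecomposable and has an octagon but no private or co-private triple, then $i(H)=4$.

*Proof.* The *trace* of a vertex $v$ is the cyclic word $M(r_0,v)\cdots M(r_3,v)$. On any three consecutive rows, the columns show the patterns $100,110,011,001$. A pattern $010$ or $101$ would complete a private or co-private triple. So every trace is constant or a rotation of $1100$, and in particular has even weight. The same holds with rows and columns exchanged.

Call vertices with equal neighbourhoods *twins*. If $r$ agrees with $r_i$ on the columns, replacing $r_i$ by $r$ gives another octagon. Traces have even weight in both octagons, so $r$ is a twin of $r_i$. Hence every vertex is a twin of a row or is constant on the columns. Symmetrically, every vertex is a twin of a column or is constant on the rows.

Suppose that $r$ is constant on the columns and incomparable with some $r_i$.

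- If $r$ is adjacent to no column, take $v\in N(r)\setminus N(r_i)$. It is not a twin of a column, so it is adjacent to no row. Rows $r,r_0,r_2$ and columns $v,c_0,c_2$ form a private triple.
- If $r$ is adjacent to every column, take $v\in N(r_i)\setminus N(r)$. It is not a twin of a column, so it is adjacent to every row. Rows $r,r_0,r_2$ and columns $v,c_2,c_0$ form a co-private triple.

Both are impossible. So the twins of the rows form a component of the incomparability graph, and so do the twins of the columns. The component $X$ of Lemma 5 meets the edge $r_0c_0$, so by symmetry it consists of the twins of the rows.

An incomparable set lies inside $X$ or outside it. Inside $X$ there are only four distinct neighbourhoods. Outside $X$ every neighbourhood is contained in $X$ and so is determined by the trace. At most four of the six possible traces are pairwise incomparable. ∎

This completes the proof of Theorem 2.

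**The octagon cannot be omitted.** Let $H_0$ be the cycle $v_0v_1\cdots v_7$ with all edges and loops added among $v_1,v_3,v_5,v_7$. It has an octagon and no irreflexive edge.

It also has no private or co-private triple. Vertices of different parity are comparable, so the rows of such a triple would share one parity. Since $M$ is constant within each parity class, the columns would have the other. The triple would then be an induced three-edge matching or six-cycle in the eight-cycle, and neither exists.

Thus [1, Theorem 1.2] declares LHomED($H_0$) polynomial, whereas it is NP-hard. The faulty step is the eight-cycle case of [1, Lemma 2.4]. It takes $v_1,v_3,v_5$ as private neighbours of $v_0,v_3,v_6$, although $v_3$ may be adjacent to $v_1$ and $v_5$.

Finally, obtain $H_1$ from $H_0$ by adding an irreflexive edge whose two new ends are joined to $v_1,v_3,v_5,v_7$. Every induced subgraph meeting both the new edge and $H_0$ is decomposable, so $i^\bullet(H_1)=2$. By Theorem 2, the base of LHomED($H_1$) is $4$.
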